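\documentclass[pra,aps,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dissipative stabilization of $W$ and Dicke states of arbitrarily many atoms\\ in a Rydberg-atom-cavity system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three continuous global fields and collective decay are shown to stabilize the $W$ state of $N$ ground-state atoms in a Rydberg-atom-cavity system. Assuming perfect blockade, we prove from the master equation that the steady state is unique and that its error is bounded uniformly in $N$. The cavity contributes an error $O(1/NC)$, where $C$ is the single-atom cooperativity. The preparation time is $O(\log N)$ from any atomic state, and independent of $N$ from the unexcited ensemble. With $k+2$ fields, the same holds for the Dicke state with any fixed number $k$ of excitations.
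\end{abstract}

\maketitle

Quantum networks and sensors call for entanglement that is shared by many particles and survives the loss of some of them. The standard example is the $W$ state \cite{Dur}. It is the case $k=1$ of the Dicke states $\ket{D_k}$, the equal superpositions of all $N$-qubit basis states with $k$ qubits in $\ket1$. H\"affner \textit{et al.} created $W$ states of up to eight ions with laser pulses \cite{Haffner}. More recently, Yu \textit{et al.} proposed to reach Dicke states by measurement and feedback \cite{Yu}, and Wang \textit{et al.} by an adiabatic ramp in a cavity \cite{Wang}. Once such a sequence has ended, the state is left to decohere.

Engineered dissipation can keep repairing the state. Kastoryano \textit{et al.} stabilized two entangled atoms with an error proportional to $1/C$ \cite{Kastoryano}, and schemes for $W$ states followed in cavities \cite{Chen,Sweke} and ion traps \cite{Cole}. The main difficulty is the dependence on $N$. Reiter \textit{et al.} used number-selective pumping to obtain Greenberger-Horne-Zeilinger states in polynomial time \cite{Reiter}. Doucet \textit{et al.} made the $W$ state exactly dark with $O(N)$ drives, and their numerics indicate a stabilization time growing as $N^2$ \cite{Doucet}. Zhu \textit{et al.} generated Dicke states by transferring excitations from damped control qubits \cite{Zhu}. Alba \textit{et al.} stabilized a $W$ state of ground levels in a waveguide. They found numerically, for $N\le5$, an error proportional to $1/C$ whose coefficient increases with $N$ \cite{Alba}.

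Rydberg blockade supplies a nonlinearity that is not diluted when atoms are added \cite{Lukin}. Rao and M{\o}lmer \cite{Rao}, and later Roghani and Weimer \cite{Roghani}, used it to obtain $W$-like dark states of an ensemble, with the excitation stored in a Rydberg level. Dressing carries the blockade over to the ground levels \cite{Jau,ShaoG}, and Keating \textit{et al.} used the resulting Jaynes-Cummings ladder for coherent control of Dicke states \cite{Keating}. The work closest to ours is that of Li \textit{et al.} \cite{Li}, who combined Zeno pumping in a cavity with Rydberg antiblockade. Their scheme is specific to three atoms with equal pair interactions, and its fidelity of more than $98\%$ was established numerically.

In this work we stabilize $\ket{D_k}$ in the ground levels for any fixed $k\ge1$ and every $N\ge2k$. Two processes run together. (i) The Zeno pumping, taken from Ref.~\cite{Li}, removes an excitation from any state that is not permutation symmetric. (ii) A collective Rydberg pumping adds an excitation symmetrically whenever fewer than $k$ are present. It is an ensemble version of the number-selective pumps that stabilize Fock states \cite{Holland,Liu}. Emission by a single atom would leave $\ket{0\cdots1\cdots0}$, whose weight on the $W$ state is $1/N$, whereas collective emission leaves the $W$ state itself.

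The scheme has four features. (i) Its error bound does not grow with $N$, and the part due to the cavity falls as $1/NC$. (ii) Errors are repaired at a rate independent of $N$, and the worst initial state costs a time $O(\log N)$. (iii) Neither the number of fields nor their strengths grow with $N$, and no interaction is tuned to an antiblockade resonance. (iv) These statements are proved for the master equation given below, with cavity loss, Rydberg decay and qubit noise included. We know of no earlier autonomous scheme with properties (i) and (ii) for ground-level $W$ or Dicke states.

Each atom has ground states $\ket0$ and $\ket1$, an excited state $\ket e$, a Rydberg state $\ket p$ for dressing, and Rydberg states $\ket{r_0},\dots,\ket{r_{k-1}}$ for pumping. For $k=1$ the five levels and their couplings are those of Ref.~\cite{Li}. Write $S_{xy}=\sum_i\ket x_i\bra y$, $n_x=S_{xx}$ and $n=\sum_ln_{r_l}$. We assume perfect blockade, so all operators are projected onto $n+n_p\le1$. The cavity mode $a$ is truncated at an arbitrary nonzero photon number, on which no bound depends. In the rotating frame ($\hbar=1$), $H=H^Z+H^p+H^r$ with
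\begin{align}
H^Z&=\Omega S_{e1}+g\,aS_{e0}+{\rm H.c.},\nonumber\\
H^p&=\Omega_p(S_{p1}+S_{1p})+\Delta n_p+\delta n_1,\label{H}\\
H^r&=\omega(A+A^\dag)-\sum_{l=0}^{k-1}E_ln_{r_l}.\nonumber
\end{align}
Here $A=\sum_lA_l$, $A_l=S_{r_l0}/\sqrt N$, $\delta=\Omega_p^2/\Delta$, and
\begin{equation}
E_m=\tfrac12\Big[\sqrt{(\Delta-\delta)^2+4m\Omega_p^2}-(\Delta-\delta)\Big].
\end{equation}
The master equation is $\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_L(L\rho L^\dag-\frac12\{L^\dag L,\rho\})$, with Lindblad operators
\begin{equation}
\sqrt{\gamma_x/2}\,\ket y_i\bra x,\qquad\sqrt\kappa\,a,\qquad J_l=\sqrt\Gamma\,S_{1r_l},\label{L}
\end{equation}
where $x\in\{1,e,p,r_l\}$ and $y\in\{0,1\}$. All Rydberg levels have $\gamma_x=\gamma$. The rate $\gamma_1=\eta>0$ describes relaxation and dephasing of the qubits, natural or induced. The collective decay $J_l$ is the one resource added to Ref.~\cite{Li}. It arises from a Raman transition into a second, strongly damped cavity mode (compare Ref.~\cite{ShaoF}), and we take it as part of the model.

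We choose $\delta\le\min(\kappa,\gamma_e)$ and let $\omega$, $\Gamma$ and $\Omega^2/\gamma_e$ lie anywhere in $[\gamma/b,b\gamma]$, for a fixed $b\ge1$. With $C=4g^2/\kappa\gamma_e$, $s=\Omega_p/\Delta$ and $\theta=\gamma/\delta$, set
\begin{equation}
\eps=\frac1{NC}+s^2+\frac\eta\gamma+\frac{\theta^2\gamma}{\eta}.\label{eps}
\end{equation}
Let $M=n_1+n_p+n_e+a^\dag a$ and $F(t)=\bra{D_k}\rho(t)\ket{D_k}$, where the cavity vacuum is understood. Our main result is the following.

\textit{The steady state is unique. There are $c_1,c_2>0$, depending only on $k$ and $b$, such that for all $N\ge2k$ and all initial states}
\begin{equation}
1-F(t)\le c_1\big[\eps+(1+\av M_0)\,e^{-c_2\eta t}\big].\label{main1}
\end{equation}
\textit{If the initial state is supported on $M+n\le k$, then}
\begin{equation}
1-F(t)\le c_1\big[\eps+e^{-c_2\gamma t}\big].\label{main2}
\end{equation}

An initially empty cavity gives $\av M_0\le N$, so the error is $O(\eps)$ after a time of order $\eta^{-1}\ln(N/\eps)$. Equation~(\ref{main2}) covers $\ket{0\cdots0}$ and the states left by qubit errors on the target. The choice $\eta=\theta\gamma$ and $\delta=\sqrt{2\gamma\Delta}$, when allowed by $\kappa$ and $\gamma_e$, gives
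\begin{equation}
\eps=\frac1{NC}+\sqrt{\frac{8\gamma}{\Delta}}.
\end{equation}

To derive these bounds we examine the two pumps in turn and then combine them. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $k$ and $b$, and $c>0$ is such a constant whose value may change. We may assume $\eps$ smaller than any given $c$, since otherwise the bounds hold for large $c_1$. As $\theta\le\eps/2$, we then have $\eta\le\gamma\le\delta\le\kappa,\gamma_e$.

The Hamiltonian conserves $M$, whose eigenspaces we call sectors, and every jump changes $M$ by a definite amount. We say that the flag is up if $n=1$ and down if $n=0$. A state is slow if it contains no photon and no atom in $\ket e$. The projector on slow states is $P$, and $P_f=1-P$. The total jump rate is $K=\sum_LL^\dag L=K'+K^r$, where
\begin{align}
K'&=\eta n_1+\gamma n_p+\gamma_en_e+\kappa a^\dag a,\nonumber\\
K^r&=\gamma n+\textstyle\sum_lJ_l^\dag J_l\le[\gamma+(M+1)\Gamma]\,n.
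\end{align}
Both commute with $M$, $n$, $n_e$ and $a^\dag a$. Jumps that lower $M$ are called losses, and their rate is at least $K'/2$. Between jumps a unit vector evolves as $\psi(t)=e^{-iH_{\rm nh}t}\psi$, with $H_{\rm nh}=H-iK/2$ \cite{Plenio}. We put
\begin{equation}
X=\int_0^t\!\av K\,dt'=1-\|\psi(t)\|^2,\qquad X'=\int_0^t\!\av{K'}\,dt',
\end{equation}
with expectation values taken in the unnormalized $\psi(t')$.

With the flag up, the blockade gives $H^p=\delta n_1$. With the flag down and a given set of $\mu$ atoms in $\{\ket1,\ket p\}$, the possible eigenvalues of $H^p-\mu\delta$ are $-E_\mu$, $\Delta-\delta$ and $\Delta-\delta+E_\mu$ \cite{Keating}. The lowest eigenvector is obtained from the Rydberg-free state by
\begin{equation}
\mathcal D=\cos\phi_\mu-\frac{\sin\phi_\mu}{\sqrt\mu}S_{p1},\qquad\tan\phi_\mu=\frac{E_\mu}{\sqrt\mu\,\Omega_p},
\end{equation}
with $\mathcal D=1$ for $\mu=0$. Its energy is $\lambda_\mu=\mu\delta-E_\mu$. For $\mu\le k$ we have $E_\mu=\mu\delta[1+O(s^2)]$ and $\mathcal D=1+O(s)$. Since $E_\mu$ increases with $\mu$,
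\begin{equation}
|E_\mu-E_l|\ge\delta/2\quad\text{for all }l<k\text{ and }\mu\ne l.\label{gap}
\end{equation}

We begin with the Zeno pumping and show first that it spares symmetric states. Let $\Psi$ be a slow, permutation-symmetric vector in a sector $m\le k$, with $\|\Psi\|\lesssim1$, $\|n_p\Psi\|\lesssim s$ and $\|H^p\Psi\|\lesssim\delta$. As for a dark-state polariton \cite{Fleischhauer}, we add a photonic part,
\begin{equation}
\hat\Psi=\Psi+\Xi,\qquad\Xi=-\frac\Omega g\,a^\dag n_0^{-1}S_{01}\Psi.
\end{equation}
Here $n_0\ge N/2$ and $\|S_{01}\Psi\|\lesssim\sqrt N$, so $\|\Xi\|^2\lesssim\Omega^2/Ng^2\lesssim\gamma/(\kappa NC)$. Symmetric vectors obey $S_{e0}n_0^{-1}S_{01}\Psi=S_{e1}\Psi$, which gives $H^Z\hat\Psi=\Omega S_{e1}\Xi$. From $[S_{01},H^p]=\delta S_{01}+\Omega_pS_{0p}$ and $\Omega_ps=\delta$ we get $\|H^p\Xi\|\lesssim\delta\Omega/(g\sqrt N)$. The vector $(H^r+iK/2-\lambda_m)\Xi$ has norm $O(\kappa\|\Xi\|)$. Now $K\ge\kappa$ on states with a photon, and $K\ge\gamma_e$ on states with an atom in $\ket e$. Therefore
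\begin{align}
(H_{\rm nh}^\dag-\lambda_m)\hat\Psi&=(H^p+H^r+\tfrac i2K-\lambda_m)\Psi+K^{1/2}\xi,\nonumber\\
\|\xi\|^2&\lesssim\gamma/NC.\label{dark}
\end{align}
The left-hand side determines the time derivative of $e^{i\lambda_mt}\av{\hat\Psi|\psi(t)}$. By the Cauchy-Schwarz inequality, any term $K^{1/2}\xi$ with $\|\xi\|^2\lesssim\gamma\eps$ changes this amplitude by $O(\sqrt{\eps X})$ in a time $t\lesssim1/\gamma$.

The other qubit states are pumped at a rate independent of $N$. Consider the states of a sector $1\le m\le k$ with all atoms in $\ket0$ or $\ket1$ and no photon. Let $P_\perp$ project onto those orthogonal to $\ket{D_m}$, and define
\begin{equation}
Y=\Big(S_{e1}-\frac{S_{e0}S_{01}}{N-m+1}\Big)P_\perp.
\end{equation}
Then $S_{0e}Y=0$, so the range of $Y$ is decoupled from the cavity, and
\begin{equation}
\Lambda\equiv Y^\dag Y=S_{1e}Y=\Big(m-\frac{S_{10}S_{01}}{N-m+1}\Big)P_\perp.
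\end{equation}
For total spin $N/2-j$, with $1\le j\le m$, one has $S_{10}S_{01}=(m-j)(N-m-j+1)$. The eigenvalue of $\Lambda$ is then $j(N+1-j)/(N+1-m)\ge1$. Hence $P_\perp\le\Lambda\le k$.

Put $y=P_\perp\mathcal D^\dag\psi(t)=P_\perp\psi(t)+O(s)$ and $z=(\mathcal DY)^\dag\psi(t)$. The cavity coupling annihilates $\mathcal DP_\perp$, and also $\mathcal DY$ because $\mathcal D$ commutes with $S_{0e}$. On these two ranges $H^p$ equals $\lambda_m$ and $\lambda_{m-1}$, and all remaining terms of $H_{\rm nh}^\dag$ are $O(\gamma_e)$. Among them only $\Omega S_{1e}$ removes the atom from $\ket e$. It follows that $\|\dot y\|\lesssim\gamma_e$, $\|z\|\lesssim\|n_e\psi\|$, and
\begin{equation}
i\dot z=\Omega\Lambda y+O(\Omega s)+O(\gamma_e\|n_e\psi\|).
\end{equation}
We take the scalar product with $y$ and integrate by parts. Using $\gamma_e\int_0^t\|n_e\psi\|dt'\lesssim\sqrt{\gamma_etX'}$, we find $\Omega\int_0^t\|y\|^2dt'\lesssim1+\Omega st+\sqrt{\gamma_etX'}$. Since $\gamma/\Omega\lesssim\sqrt{\gamma/\gamma_e}\le\sqrt\theta$, for $t\le1/\gamma$ this becomes
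\begin{equation}
\gamma\int_0^t\|P_\perp\psi(t')\|^2dt'\lesssim\sqrt\eps+\sqrt{X'}.\label{zeno}
\end{equation}
A nonsymmetric component thus cannot persist without causing a jump.

We turn to the Rydberg pumping. For $m\le k$, let $R_{ml}$ be the normalized vector $A_l\ket{D_m}$, let $\omega_m=\omega\sqrt{1-m/N}$, and define
\begin{equation}
\Psi_m=\mathcal D\ket{D_m}-\sum_{l\ne m}\frac{\omega_m\cos\phi_m}{E_m-E_l}R_{ml}.
\end{equation}
With $H_m=H^p+H^r-\lambda_m$, substitution and Eq.~(\ref{gap}) give
\begin{align}
H_mR_{ml}&=(E_m-E_l)R_{ml}+\omega_m\ket{D_m},\nonumber\\
H_m\Psi_m&=\omega_m\cos\phi_m\,R_{mm}+O(\gamma\theta),\label{ladder}
\end{align}
where the term $R_{mm}$ is absent for $m=k$. Moreover, $\|K^{1/2}\Psi_m\|^2\lesssim\eta+\gamma s^2+\gamma\theta^2\lesssim\gamma\eps$, and $KR_{mm}=\Gamma_mR_{mm}$ with $\Gamma_m=\gamma+(m+1)\Gamma+m\eta$. Equation~(\ref{dark}) applies to both $\Psi_m$ and $R_{mm}$.

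For $m<k$, the amplitudes $\alpha=e^{i\lambda_mt}\av{\hat\Psi_m|\psi(t)}$ and $\beta=e^{i\lambda_mt}\av{\hat R_{mm}|\psi(t)}$ therefore obey
\begin{equation}
i\dot\alpha=\omega_m\beta,\qquad i\dot\beta=\omega_m\alpha-\tfrac i2\Gamma_m\beta,
\end{equation}
up to sources whose absolute integral over $t\lesssim1/\gamma$ is $O(\sqrt\eps)$. Let $\tau$ be such that $\gamma\tau$ is a small constant. If the flag is initially down, then $\beta(0)=0$, and for $t\le\tau$
\begin{align}
|\av{D_m|\psi(t)}|&\le|\av{D_m|\psi}|+O(\sqrt\eps),\label{stay}\\
|\av{R_{mm}|\psi(t)}|&\ge\tfrac12\omega_mt\,|\av{D_m|\psi}|-O(\sqrt\eps).\label{up}
\end{align}
A collective jump completes the step, since $J_m^\dag\ket{D_{m+1}}=\sqrt{(m+1)\Gamma}\,R_{mm}$.

For $m=k$ no pumping field is resonant, and for $t\lesssim1/\gamma$
\begin{equation}
|\alpha(t)-\alpha(0)|\lesssim\theta+\sqrt{\eps X}.\label{top}
\end{equation}
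In particular, Eq.~(\ref{stay}) also holds for $m=k$. Now take $\psi=\ket{D_k}$. Both $\alpha(0)$ and $\|\hat\Psi_k\|$ are $1+O(\eps)$. The inequality $1-X\ge|\alpha(t)|^2/\|\hat\Psi_k\|^2$ then gives $X\lesssim\eps+\sqrt{\eps X}$, that is, $X\lesssim\eps$. So $|\alpha(t)|\ge1-O(\eps)$, and the part of $\psi(t)$ orthogonal to $\hat\Psi_k$ has squared norm $O(\eps)$. The same is true of the part orthogonal to $\ket{D_k}$, because $\|\hat\Psi_k-\ket{D_k}\|^2\lesssim\eps$. Hence
\begin{equation}
|\bra{D_k}e^{-iH_{\rm nh}t}\ket{D_k}|^2\ge1-O(\eps).\label{survive}
\end{equation}

The Rydberg pumping must also not overshoot, and this has to be controlled in all sectors $M\ge k$. There we put $h=H^p-M\delta$ and
\begin{equation}
Z=\omega\sum_lA_l(h+E_l)^{-1}P(1-n),\qquad T=n-Z,
\end{equation}
with the inverse taken on slow flag-down states. Equation~(\ref{gap}) gives $\|Z\|\lesssim\theta$. The vector $T\psi$ is the deviation of the flag amplitude from its off-resonant value. We show that
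\begin{equation}
V=(M-k+2T^\dag T)\,\mathbf 1_{M\ge k}+\sigma\theta^2P_f\,\mathbf 1_{M=k},
\end{equation}
with a suitable constant $\sigma$, satisfies
\begin{equation}
\mathcal L^\dag V\le-c\eta V+O(\theta^2\gamma).\label{drift}
\end{equation}

It suffices to test Eq.~(\ref{drift}) on a unit vector $\psi$ in one sector. For $M<k$, only jumps $r_l\to1$ into the sector $k$ contribute. They have rate $O(\gamma)$ and end with the flag down, where $\av V\lesssim\theta^2$, as required. For $M\ge k$, let $v^2=\gamma M+\av{P_fK}$, and let $u^2=\av K$ if $M>k$ and $u^2=\av{nK}$ if $M=k$. Since $KP\lesssim\gamma M$, we have $u^2\le\av K\lesssim v^2$, and also $\|n\psi\|\le u/\sqrt\gamma$. Apart from the term in $\sigma$, there are three contributions.

(a) Consider the dissipator acting on $(M-k+2n)\mathbf 1_{M\ge k}$. Every decay of the flag lowers this quantity by at least one. So does every loss, unless $M=k$ and $n=0$, and no jump raises it. The contribution is at most $-u^2/2$.

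(b) Consider the dissipator acting on the remainder $2(Z^\dag Z-Z-Z^\dag)$. The jump terms are bounded by a constant times $\sum_L(\theta\|nL\psi\|\|L\psi\|+\theta^2\|L\psi\|^2)\lesssim\theta uv+\theta^2v^2$. For the anticommutator, note that $Z$ maps slow flag-down states to slow flag-up states. The terms $\av{KZ}$ and $\av{ZK}$ are therefore $O(\theta u\sqrt{\gamma M})$, by the Cauchy-Schwarz inequality for $M>k$ and by $\|n\psi\|\le u/\sqrt\gamma$ for $M=k$. Finally, $\av{KZ^\dag Z}=O(\theta^2\gamma M)$.

(c) The Hamiltonian contributes $4\,{\rm Im}\av{T\psi|G\psi}$, where
\begin{align}
G&=TH-nHnT\nonumber\\
&=\omega AP_f-\omega ZA^\dag+\Omega S_{e1}Z-\Omega ZS_{1e}.
\end{align}
We use $K\ge\delta P_f$, $K\ge\gamma_en_e$ and $\|S_{e1}P\|\le\sqrt M$. The first three terms give $O(\omega uv/\delta)$, $O(\omega\theta u/\sqrt\gamma)$ and $O(\Omega\theta u\sqrt{M/\gamma_e})$. The last gives $O(\Omega\theta u\sqrt{M/\gamma_e})$ if $M>k$. If $M=k$ it gives $O(\Omega\theta v\|T\psi\|/\sqrt{\gamma_e})$, with $\|T\psi\|\lesssim u/\sqrt\gamma+\theta$. All of these are $O(\theta uv+\theta^2v^2)$.

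The sum of (a)--(c) is thus at most $-u^2/4+O(\theta^2v^2)$. For $M>k$ the term in $\sigma$ adds at most $\sigma\theta^2u^2$, while $v^2\le\gamma M+u^2$ and $u^2\ge\eta M$. Because $\theta^2\gamma\le\eps\eta$, the total is below $-c\eta M$. Equation~(\ref{drift}) follows from $V\lesssim M$.

For $M=k$, put $w^2=\av{P_fK'}$, so that $v^2\lesssim\gamma+w^2$. Losses leave this sector, and only $\Omega S_{e1}$ turns slow states into fast ones. Hence
\begin{equation*}
\av{\mathcal L^\dag(P_f\mathbf 1_{M=k})}\le-\tfrac12w^2+O(\sqrt\gamma\,w)\le-\tfrac14w^2+O(\gamma).
\end{equation*}
A large enough $\sigma$ cancels the term $O(\theta^2w^2)$ and leaves $-\gamma\av n/4+O(\theta^2\gamma)$. Since $V\lesssim n+\theta^2$ in this sector, Eq.~(\ref{drift}) is proved. The projector $Q$ onto $M+n>k$ obeys $Q\lesssim V+\theta^2$, and integration yields
\begin{equation}
\av Q_t\lesssim\eps+\av V_0\,e^{-c\eta t}.\label{over}
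\end{equation}

We now combine the two pumps to show that every state with $M+n\le k$ reaches the target with a probability independent of $N$. Let $F_t(\psi)=\bra{D_k}e^{t\mathcal L}(\ket\psi\bra\psi)\ket{D_k}$ and $t_*=3k\tau$. Conditioning on the first jump gives
\begin{equation}
F_t(\psi)=|\av{D_k|\psi(t)}|^2+\int_0^t\!dt'\sum_LF_{t-t'}\big(L\psi(t')\big).\label{first}
\end{equation}
For a flag-down vector in a sector $m\le k$, and $(k-m)\tau\le t\le t_*$, we claim that
\begin{equation}
F_t(\psi)\ge c\,|\av{D_m|\psi}|^2-O(\sqrt\eps)\|\psi\|^2.\label{climb}
\end{equation}
For $m=k$ this follows from Eq.~(\ref{top}). The step from $m+1$ to $m$ follows by keeping only $L=J_m$ and $t'\le\tau$ in Eq.~(\ref{first}), and inserting Eq.~(\ref{up}).

Next we prove two statements about unit vectors in the sector $m$, in the order $\mathsf A_0,\mathsf B_0,\mathsf A_1,\dots,\mathsf B_{k-1},\mathsf A_k$:
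\begin{itemize}
\item[$\mathsf A_m$:] $F_t(\psi)\ge c$ if the flag is down and $(k+2m)\tau\le t\le t_*$.
\item[$\mathsf B_m$:] $F_t(\psi)\ge c$ for any $\psi$ if $(k+2m+1)\tau\le t\le t_*$.
\end{itemize}

If $|\av{D_m|\psi}|\ge1/2$, then $\mathsf A_m$ follows from Eq.~(\ref{climb}), and this settles $\mathsf A_0$. Otherwise we use
\begin{equation*}
\|\psi(t)\|^2\le|\av{D_m|\psi(t)}|^2+\|P_\perp\psi(t)\|^2+\av n+\av{K'}/\gamma.
\end{equation*}
Here $\|n\psi(t)\|\lesssim\gamma t$ and $X\le X'+O(\gamma t)$. Averaging over $[0,\tau]$ with Eqs.~(\ref{zeno}) and (\ref{stay}) gives
\begin{equation}
\frac34-O(\gamma\tau)\lesssim\frac{\sqrt\eps+\sqrt{X'(\tau)}}{\gamma\tau}.
\end{equation}
We fix $\gamma\tau$ so small that the left-hand side exceeds $1/2$. For small $\eps$ this forces $X'(\tau)\ge c$. With probability at least $c$, the first jump is therefore a loss that occurs before $\tau$. Equation~(\ref{first}) and $\mathsf B_{m-1}$ then give $\mathsf A_m$.

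For $\mathsf B_m$, note that $\sqrt{F_t(\psi)}$ is a seminorm bounded by $\|\psi\|$. Hence $\mathsf A_m$ settles the case $\|n\psi\|\le\nu$, for a small constant $\nu$. Otherwise $d\av n/dt\ge-O(\gamma)-\av K$ gives $\av n\ge\nu^2-O(\gamma t)-X(\tau)$ on $[0,\tau]$. Since $X(\tau)\ge\gamma\int_0^\tau\av n\,dt$, this forces $X(\tau)\ge c$. Losses and decays $r_l\to0$ together have a rate of at least $(K'+\gamma n)/2\ge cK$. They lead to states covered by $\mathsf B_{m-1}$ and $\mathsf A_m$, respectively, with no losses occurring for $m=0$. Equation~(\ref{first}) gives $\mathsf B_m$.

The fidelity bounds now follow. Let $\Pi=\ket{D_k}\bra{D_k}$ and $B=1-e^{t_*\mathcal L^\dag}(\Pi)$. This operator commutes with $M$, and $0\le B\le1$. We have just shown that $\av B\le1-q$ for unit vectors in the range of $1-\Pi-Q$, with a constant $q>0$. Equation~(\ref{survive}) gives $\bra{D_k}B\ket{D_k}\lesssim\eps$. For any unit vector, therefore,
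\begin{equation*}
\|B^{1/2}\psi\|\le\sqrt{1-q}\,\|(1-\Pi)\psi\|+O(\sqrt\eps)+\|Q\psi\|.
\end{equation*}
Squaring and averaging over $\rho(t)$, we obtain
\begin{equation}
1-F(t+t_*)\le\Big(1-\frac q2\Big)[1-F(t)]+O(\eps+\av Q_t).
\end{equation}
We insert Eq.~(\ref{over}) and sum the geometric series, using $\eta t_*\ll q$. In general $\av V_0\lesssim1+\av M_0$, which gives Eq.~(\ref{main1}). If $\av Q_0=0$, then $\av V_0\lesssim\theta^2$, which gives Eq.~(\ref{main2}).

It remains to prove uniqueness, which needs no smallness assumption. If $\rho$ is stationary and $\rho\chi=0$, then $\bra\chi\mathcal L\rho\ket\chi=0$ implies $\rho L^\dag\chi=0$ for every $L$. So the support of $\rho$ is invariant under all jumps. Take a vector in the support and one of its basis components with the largest $M+n$. The product of operators $\ket0_i\bra x$ and $a$ that empties this component annihilates all the others. Every stationary state thus has $\ket{0\cdots0}$ in its support. The positive and negative parts of a Hermitian fixed point of a quantum channel are themselves fixed points \cite{Wolf}. The difference of two distinct stationary states would therefore yield two with orthogonal supports, which is impossible. This completes the proof.

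Finally, we consider experimental parameters. The proof does not give useful numerical values of $c_1$ and $c_2$, and they may deteriorate quickly with $k$. The following is instead a leading-order rate estimate for $k=1$ and $N\gg1$, and not a rigorous bound. With $\Gamma_Z=4\Omega^2/\gamma_e$, the $W$ state decays at the rate $\eta_*=\eta+\gamma s^2+\Gamma_Z/NC$. Half of the decays of $\ket1$ and $\ket p$ leave a localized excitation, which is removed in a time $2/\Gamma_Z$. Starting from $\ket{0\cdots0}$, the flag decays after a mean time $2/(\gamma+\Gamma)+(\gamma+\Gamma)/4\omega^2$, and it does so collectively with probability $\Gamma/(\gamma+\Gamma)$. The mean refilling time is then
\begin{equation}
t_0=\frac1\Gamma\Big[2+\frac{(\gamma+\Gamma)^2}{4\omega^2}+\frac\gamma{\Gamma_Z}\Big].
\end{equation}
The state $\ket{D_2}$ is fed at the rate $2\Gamma\omega^2/\delta^2$ and emptied at the rate $2\eta_*$. Adding the admixture of $\ket p$ gives
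\begin{equation}
1-F\simeq s^2+\eta_*t_0+\frac{\eta+\gamma s^2}{\Gamma_Z}+\frac{\Gamma\omega^2}{\delta^2\eta_*}.\label{est}
\end{equation}

We take the cavity parameters $(g,\kappa,\gamma_e)=2\pi\times(10.6,1.3,3.0)$~MHz used in Ref.~\cite{Li}, for which $C\simeq115$. We choose $(\Delta,\delta)=2\pi\times(400,1.2)$~MHz, $(\gamma,\Gamma,\omega,\Gamma_Z)=2\pi\times(1,5,1.5,10)$~kHz and $\eta=2\pi\times0.5$~Hz. Equation~(\ref{est}) gives errors of $1.4\%$ for $N=20$ and $1.0\%$ for $N=100$. In the convention $\sqrt F$ of Ref.~\cite{Li}, these are fidelities of $99.3\%$ and $99.5\%$. The refilling time is $0.2$~ms, while surplus symmetric excitations decay in $1/\eta_*\simeq20$--$40$~ms. These figures assume a Rydberg lifetime of $160~\mu$s, much longer than in Ref.~\cite{Li}, and we claim no advantage for three atoms with short-lived Rydberg states. They also require stable lasers and a blockade shift well above $\Delta$ across the ensemble, which limits $N$ in practice. Finite blockade, unequal couplings and atomic motion lie outside the model.

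In summary, Zeno pumping combined with a collective, number-selective Rydberg pumping has a unique steady state close to the $N$-atom $W$ state, or to any Dicke state of fixed excitation number. The error is $O(1/NC)$ plus terms that do not depend on $N$. The repair time is independent of $N$, and the preparation time from an arbitrary atomic state grows at most logarithmically. Whether similar bounds hold when $k$ grows in proportion to $N$ remains open.

\end{document}
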